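\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Cutting almost half of the red--blue distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fraction of the total distance between red and blue points in a $d$-dimensional normed space that can always be cut by one hyperplane. This fraction is known to tend to $1/2$ as $d$ grows. We show that for the worst norm it equals $1/2-\Theta(1/\sqrt d)$, that the maximum norm attains this order, and that the Euclidean estimate $1/2-O(1/d)$ holds in $\ell_p^d$ if and only if $p\le 2$.
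\end{abstract}

\maketitle

\section{Introduction}

By the ham sandwich theorem~\cite{stone-tukey}, a red and a blue absolutely continuous probability measure in $\R^d$, $d\ge 2$, have a common halving hyperplane. This hyperplane crosses the segment between a random red point and an independent random blue point with probability exactly $1/2$.

In~\cite{correa-separating} J.~Correa, S.M.~Griesbach, E.~Harb, F.~Hommelsheim, R.~Jlibene, V.~Livanos, and E.~Solan asked what remains of this observation when every segment is counted with its length. On the line the question had appeared earlier in the analysis of trading prophets~\cite{correa-trading}. The relevant quantity is the following:

\begin{definition}
Let $E=(\R^d,\|\cdot\|)$ be a normed space. For absolutely continuous probability measures $\mu,\nu$ with finite first moments, take independent $X\sim\mu$ and $Y\sim\nu$ and put
\[
L=\E\|X-Y\|,\qquad L(H)=\E\bigl[\|X-Y\|\,\one\{H\text{ separates $X$ from $Y$}\}\bigr]
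\]
for a hyperplane $H$. The \emph{cut ratio} and the \emph{deficit} of $E$ are
\[
\alpha(E)=\inf_{\mu,\nu}\,\sup_H \frac{L(H)}{L},\qquad \Delta(E)=\frac12-\alpha(E).
\]
\end{definition}

\begin{remark}
It is shown in~\cite{correa-separating} that $\alpha(E)$ does not change if the measures are replaced by finite point sets in general position.
\end{remark}

The authors of~\cite{correa-separating} proved that $\alpha=1/3$ on the line, and that for $d\ge2$
\begin{equation}
\label{eq:known}
0\le \Delta(E)\le \min\Bigl\{\frac16,\ \sqrt{\frac{2}{d-1}}\Bigr\}\quad\text{for every norm},\qquad \Delta(\ell_2^d)=O(1/d).
\end{equation}
They also showed that $\alpha(\ell_2^2)\le 5/11$, but in higher dimensions they give no positive lower bound for the deficit. This leaves open the rate at which the deficit tends to zero, and in particular whether the Euclidean rate is valid for all norms. Our main result shows that it is not:

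\begin{theorem}
\label{thm:lp}
For every $2<p\le\infty$ there is $c_p>0$ such that for all sufficiently large $d$
\[
\Delta(\ell_p^d)\ge c_p\, d^{-1/2-1/p}.
\]
\end{theorem}

In the opposite direction, the Euclidean rate survives for subspaces of $L_1$, and there is an estimate for norms close to them. We call $N$ an \emph{$L_1$-norm} if $N(z)=\int|\langle z,\theta\rangle|\,dm(\theta)$ for a finite measure $m$ on the unit sphere.

\begin{theorem}
\label{thm:upper}
Let $d\ge2$, and suppose that the norm of $E$ satisfies $N\le\|\cdot\|\le(1+\varepsilon)N$ for an $L_1$-norm $N$ and some $\varepsilon\ge0$. Then
\[
\Delta(E)\le \frac{5}{d-1}+\frac{2\varepsilon}{\sqrt{d-1}}.
\]
\end{theorem}

The norm of $\ell_p^d$ is an $L_1$-norm for $1\le p\le 2$, see~\cite{koldobsky}. So the two theorems and~\eqref{eq:known} give:

\begin{corollary}
The largest deficit of a $d$-dimensional normed space has order $d^{-1/2}$, and so does $\Delta(\ell_\infty^d)$. For a fixed $p\in[1,\infty]$ the estimate $\Delta(\ell_p^d)=O(1/d)$ holds if and only if $p\le2$.
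\end{corollary}

Theorem~\ref{thm:upper} is proved in Section~\ref{sec:charges}, and Theorem~\ref{thm:lp} in Sections~\ref{sec:form} and~\ref{sec:proof}. In Section~\ref{sec:discrete} we turn the measures of Theorem~\ref{thm:lp} into point sets of polynomial size. In Section~\ref{sec:euclid} we show that the term $\varepsilon/\sqrt d$ in Theorem~\ref{thm:upper} is sharp already for perturbations of the Euclidean norm.

\section{Cuts obtained from charges}
\label{sec:charges}

We write $|\cdot|$ for the Euclidean norm. For a hyperplane $H$ let $\sigma$ be the function equal to $1$ on one side of $H$ and to $-1$ on the other. Then
\begin{equation}
\label{eq:Q}
\frac{L(H)}{L}=\frac12-\frac{Q(\sigma)}{2L},\qquad\text{where}\quad Q(\sigma)=\E\bigl[\|X-Y\|\,\sigma(X)\sigma(Y)\bigr].
\end{equation}
To make $Q(\sigma)$ small we bisect \emph{charges}, that is, signed measures with densities in $L_1(\R^d)$.

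\begin{theorem}[{see \cite[Theorem~2.2]{akopyan-karasev} and \cite{matousek-bu}}]
\label{thm:charges}
For any $d$ charges in $\R^d$, some halfspace, possibly empty or equal to $\R^d$, carries exactly half of each of them.
\end{theorem}

If one of the charges is a probability measure, then the halfspace is bounded by a genuine hyperplane. Theorem~\ref{thm:charges} was already applied to the cut ratio in~\cite{correa-separating}, where it is used to choose several hyperplanes with controlled overlaps. We choose a single hyperplane, and take the charges from the singular functions of the distance kernel.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The average of $\E\|X-z\|$ over $z\sim\nu$ equals $L$. So after a translation we may assume $\E\|X\|\le L$, and then $\E\|Y\|\le 2L$. Put $a(x)=L+\|x\|$. We have
\[
\E a(X)\le 2L,\qquad \E a(Y)\le 3L,\qquad a(x)a(y)\ge L\|x-y\|.
\]

For a kernel $w(x,y)$ let $T_w\colon L_2(\nu)\to L_2(\mu)$ be the operator with kernel $w(x,y)/\sqrt{a(x)a(y)}$. When $T_w$ is compact, denote its singular values by $\lambda_1\ge\lambda_2\ge\dots$ and its singular functions in $L_2(\mu)$ by $\phi_1,\phi_2,\dots$. Suppose $H$ bisects the charges $\phi_j\sqrt a\,d\mu$ for $j\le n$. Then $\sigma\sqrt a$ is orthogonal to $\phi_1,\dots,\phi_n$, and therefore
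\begin{equation}
\label{eq:singular}
\bigl|\E[w(X,Y)\sigma(X)\sigma(Y)]\bigr|=\bigl|\langle\sigma\sqrt a,\,T_w(\sigma\sqrt a)\rangle\bigr|\le\sqrt6\,L\,\lambda_{n+1}.
\end{equation}

Let $\Phi_x(\theta,s)$ be $\sqrt2$ if $s$ lies between $0$ and $\langle x,\theta\rangle$, and $0$ otherwise. Regard $\Phi_x$ as an element of $L_2(dm\,ds)$. Then $\langle\Phi_x,\Phi_y\rangle=N(x)+N(y)-N(x-y)$, so
\[
\|x-y\|=N(x)+N(y)-w_1(x,y)+w_2(x,y),
\]
where $w_1(x,y)=\langle\Phi_x,\Phi_y\rangle$ and $0\le w_2(x,y)\le\varepsilon\|x-y\|$.

Since $\langle\Phi_x,\Phi_x\rangle\le 2a(x)$, the operator $T_{w_1}$ is a product of two operators of Hilbert--Schmidt norm at most $\sqrt2$. Hence its trace norm is at most $2$, and $\lambda_{n+1}\le 2/(n+1)$. The squared Hilbert--Schmidt norm of $T_{w_2}$ is at most $\varepsilon^2\,\E\|X-Y\|/L=\varepsilon^2$, so for this operator $\lambda_{n+1}\le\varepsilon/\sqrt{n+1}$.

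Take $n=\lfloor d/2\rfloor-1$. By Theorem~\ref{thm:charges} we can bisect $\mu$, $\nu$, and the first $n$ charges of each of the two operators. The terms $N(x)$ and $N(y)$ contribute nothing to $Q(\sigma)$, because $\mu$ and $\nu$ are bisected. Since $n+1\ge(d-1)/2$, inequality~\eqref{eq:singular} gives
\[
\frac{Q(\sigma)}{2L}\le\frac{\sqrt6}{2}\Bigl(\frac{4}{d-1}+\frac{\sqrt2\,\varepsilon}{\sqrt{d-1}}\Bigr)\le\frac5{d-1}+\frac{2\varepsilon}{\sqrt{d-1}}.\qedhere
\]
\end{proof}

\begin{remark}
For an arbitrary norm take $w(x,y)=\|x-y\|$. Then $T_w$ has Hilbert--Schmidt norm at most $1$. Bisecting $\mu$ and $d-1$ further charges, we obtain $\Delta(E)\le\sqrt{3/(2d)}$, which is the general bound of~\eqref{eq:known} with a slightly better constant.
\end{remark}

\section{A bilinear form that is positive on all linear cuts}
\label{sec:form}

In the example for Theorem~\ref{thm:lp} a red point has one large coordinate, and all its other coordinates are small. A hyperplane hardly notices the large coordinate, since its position is random. The $\ell_p$-distance to a blue point, however, is sensitive to the corresponding coordinate of that point. This dependence is described by a bilinear form, which we now construct. We begin with an estimate of Kashin type~\cite{kashin}.

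\begin{lemma}
\label{lem:matrices}
Let $K$ be a sufficiently large integer, and let $d$ be sufficiently large in terms of $K$. There are symmetric $d\times d$ matrices $M_1,\dots,M_K$, with zeros on the diagonal and entries $\pm1$ elsewhere, such that for every unit vector $u$
\[
|M_ku|\le3\sqrt d,\qquad \sum_{k=1}^K|\langle u,M_ku\rangle|\le 3\sqrt{Kd},\qquad \sum_{k=1}^K\|M_ku\|_{\ell_1}\ge\frac{Kd}{2}.
\]
\end{lemma}

\begin{proof}
Choose the signs above the diagonal independently and uniformly. By~\cite{furedi-komlos}, a symmetric matrix with zero diagonal and bounded i.i.d.\ centered entries of variance $v$ above it has operator norm $(2+o(1))\sqrt{vd}$ with probability tending to $1$. Applying this to every $M_k$ and to the $2^K$ sums $\sum_k\pm M_k$ gives the first two inequalities.

For a fixed $u$, the quantity $F_u=\sum_k\|M_ku\|_{\ell_1}$ is a convex function of the signs, with Lipschitz constant at most $\sqrt{2Kd}$. The Khintchine inequality with constant $1/\sqrt2$~\cite{szarek} gives
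\[
\E F_u\ge K\sum_i\sqrt{(1-u_i^2)/2}\ge K(d-1)/\sqrt2\ge0.7Kd.
\]
By Talagrand's concentration inequality for convex Lipschitz functions~\cite{ledoux}, we have $\Pp(F_u<0.6Kd)\le Ce^{-cKd}$ with absolute constants $c,C>0$. So for large $K$, with probability tending to $1$, the bound $F_u\ge0.6Kd$ holds on a $1/30$-net of the sphere with at most $61^d$ points. It remains to note that $|F_u-F_{u'}|\le 3Kd\,|u-u'|$ by the first inequality.
\end{proof}

Let $0<\delta\le1/6$ and $\mathcal B=\{1,\dots,K\}\times\{+,-\}$. For $b=(k,\pm)\in\mathcal B$ put
\[
\Sigma_b=I\pm\delta M_k/\sqrt d.
\]
These matrices have unit diagonal, and their eigenvalues lie in $[1/2,3/2]$.

Suppose also that we are given a symmetric set $R\subset\R$ and a bounded function $\beta\colon R\times\mathcal B\to\R$, both independent of $d$. Assume that the functions $\beta(\cdot,b)$ are odd and linearly independent. The convex hull of the vectors $(\beta(r,b))_{b\in\mathcal B}$, $r\in R$, is then symmetric and spans $\R^{\mathcal B}$, so it contains a neighborhood of the origin. Hence there are $\kappa>0$ and finitely supported probability measures $\pi_1,\dots,\pi_K$ on $R$ with
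\begin{equation}
\label{eq:coupling}
\int\beta(r,b)\,d\pi_k(r)=\begin{cases}-\kappa,& b=(k,+),\\ \kappa,& b=(k,-),\\ 0&\text{otherwise.}\end{cases}
\end{equation}

We introduce two independent groups of random variables.

\emph{Red variables.} The index $k\in\{1,\dots,K\}$, the index $i\in\{1,\dots,d\}$ and the sign $\xi$ are uniform, the vector $\gamma\in\R^d$ is standard Gaussian, and these four are independent. Given them, $r$ has law $\pi_k$. With $e_i$ the $i$th basis vector, we put
\[
h=\xi M_ke_i+\gamma.
\]

\emph{Blue variables.} The class $b\in\mathcal B$ is uniform. Given $b$, the vector $g$ is centered Gaussian with covariance $\Sigma_b$. The index $i'\in\{1,\dots,d\}$ and the sign $\xi'$ are uniform and independent of everything else.

For a function $f_1$ of the red variables and a function $f_2$ of the blue variables define
\[
\Lambda(f_1,f_2)=-\E\bigl[f_1f_2\,\beta(r,b)\,\xi\,g_i\bigr].
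\]
Below, $\|f\|_2$ is the $L_2$-norm of a random variable $f$.

\begin{lemma}
\label{lem:form}
One can choose $K$ and $\delta$ as absolute constants so that the following holds, with $c,C>0$ independent of $d$:\\
(i) $|\Lambda(f_1,f_2)|\le C\|f_1\|_2\|f_2\|_2/\sqrt d$ for all $f_1,f_2$;\\
(ii) for every unit vector $u$, the functions $s_1=\sgn\langle u,h\rangle$ and $s_2=\sgn\langle u,g\rangle$ satisfy $\Lambda(s_1,s_2)\ge c/\sqrt d$.
\end{lemma}

\begin{proof}
(i) Put $y_b=\E[f_2g\mid b]$. Since $\E[\langle y,g\rangle^2\mid b]\le\frac32|y|^2$ for all $y$, the Cauchy--Schwarz inequality gives $|y_b|^2\le\frac32\E[f_2^2\mid b]$. The index $i$ is uniform and independent of $b$, so
\[
|\Lambda(f_1,f_2)|\le C\,\E\bigl[|f_1|\,|(y_b)_i|\bigr]\le C\|f_1\|_2\bigl(\E|y_b|^2/d\bigr)^{1/2},
\]
as required.

(ii) Let $Z$ denote a standard Gaussian variable, and put
\[
\Psi(v)=\E\sgn(v+Z),\qquad v_k=M_ku,\qquad B_b=\frac{\Sigma_bu}{\sqrt{\langle u,\Sigma_bu\rangle}}.
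\]
Then $\E[\xi s_1\mid k,i,r]=\Psi(v_{k,i})$ and $\E[s_2g\mid b]=\sqrt{2/\pi}\,B_b$. By~\eqref{eq:coupling},
\[
\Lambda(s_1,s_2)=\sqrt{\frac2\pi}\,\frac{\kappa}{2K}\,A,\qquad\text{where}\quad A=\frac1{Kd}\sum_{k,i}\Psi(v_{k,i})\,(B_{k,+}-B_{k,-})_i.
\]
Put $q_k=\langle u,M_ku\rangle/\sqrt d$. We have $|q_k|\le3$ and $|v_k|\le3\sqrt d$. Expanding in $\delta$, we find
\[
B_{k,+}-B_{k,-}=\frac{2\delta}{\sqrt d}\,v_k-\delta q_ku+z_k,\qquad |z_k|\le C_1\delta^2,
\]
with an absolute constant $C_1$.

The function $\Psi$ is odd and increasing, so $v\Psi(v)\ge\Psi(1/4)(|v|-1/4)$ for all $v$. By the third inequality of Lemma~\ref{lem:matrices}, the average of $v_{k,i}\Psi(v_{k,i})$ is therefore at least $c_1=\Psi(1/4)/4$. For the other two terms we use $|\Psi|\le1$, the inequality $\|z\|_{\ell_1}\le\sqrt d\,|z|$, and the bound $\sum_k|q_k|\le3\sqrt K$. The result is
\[
A\ge\frac{\delta}{\sqrt d}\Bigl(2c_1-\frac3{\sqrt K}-C_1\delta\Bigr).
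\]
Choose $K$ large and $\delta$ small so that the expression in parentheses is at least $c_1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lp}}
\label{sec:proof}

We fix $K$ and $\delta$ as in Lemma~\ref{lem:form} and write $x^{\langle q\rangle}=|x|^q\sgn x$. We will repeatedly use the Gaussian Poincar\'e inequality~\cite{ledoux}: for a Gaussian vector $G$ with covariance $\Sigma$,
\[
\Var F(G)\le\|\Sigma\|_{\mathrm{op}}\,\E|\nabla F(G)|^2.
\]
Let us define the red point $X$ and the blue point $Y$.

\emph{The case $p<\infty$.} Choose distinct numbers $\rho_b\in[1,2]$, and put
\[
\eta=d^{-1/p},\qquad X=r\xi e_i+\eta h,\qquad Y=\eta\rho_b\,g.
\]
The law of $r$ is defined by~\eqref{eq:coupling} with $R=\{1\le|r|\le2\}$ and
\[
\beta(r,b)=\rho_b\,r^{\langle p-1\rangle}\bigl(|r|^p+U_b\bigr)^{1/p-1},\qquad U_b=\E\Bigl|1+\sqrt{1+\rho_b^2}\,Z\Bigr|^p.
\]
The numbers $U_b$ are distinct, because $|x|^p$ is strictly convex. The analytic functions $s\mapsto(s+U_b)^{1/p-1}$ thus have distinct singular points, and so the functions $\beta(\cdot,b)$ are linearly independent.

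\emph{The case $p=\infty$.} Let $T\ge1$ be a large constant, to be chosen later. Put $\vartheta(x)=T\tanh(x/T)$, and apply this function to vectors coordinatewise. Let $\rho_b$ run through $2,4,\dots,4K$, and put
\[
\eta=\frac1{10T},\qquad \tilde h=\xi M_ke_i+\vartheta(\gamma),\qquad X=r\xi e_i+\eta\tilde h,\qquad Y=\rho_b\xi'e_{i'}+\eta\,\vartheta(g).
\]
Here $R=\{\pm1,\pm3,\dots,\pm(4K+1)\}$ and $\beta(r,b)=\sgn(r)\one\{|r|>\rho_b\}$. These functions are linearly independent and do not depend on $T$. Since $0\le1-\vartheta'(x)\le x^2/T^2$, the Poincar\'e inequality gives, for every $y\in\R^d$,
\begin{equation}
\label{eq:truncation}
\E\bigl[\langle y,g-\vartheta(g)\rangle^2\mid b\bigr]\le5T^{-4}|y|^2,\qquad \E\langle y,\gamma-\vartheta(\gamma)\rangle^2\le5T^{-4}|y|^2.
\end{equation}

To treat the two cases together, we read $T^{-2}$ as $0$ when $p<\infty$. In this section $c$ and $C$ denote positive constants that depend only on $p$. The symbol $o(1)$ refers to $d\to\infty$ with the other parameters fixed, uniformly over all hyperplanes.

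In both cases the laws of $X$ and $Y$ are absolutely continuous and symmetric about the origin, and $\E\|X-Y\|^2\le C$. In view of~\eqref{eq:Q}, it suffices to prove that for every hyperplane
\begin{equation}
\label{eq:goal}
Q(\sigma)\ge c\,\eta/\sqrt d.
\end{equation}

Write $\sigma(x)=\sgn(\langle u,x\rangle+t)$ with $|u|=1$ and $t\ge0$. Almost everywhere, the even and odd parts of $\sigma$ are
\[
\sigma_e(x)=\one\{|\langle u,x\rangle|<t\},\qquad \sigma_o(x)=\sgn\langle u,x\rangle\cdot\one\{|\langle u,x\rangle|>t\}.
\]
The mixed terms in $Q(\sigma_e+\sigma_o)$ change sign under $(X,Y)\mapsto(-X,-Y)$. Hence
\begin{equation}
\label{eq:split}
Q(\sigma)=Q(\sigma_e)+Q(\sigma_o),\qquad Q(\sigma_e)\ge0.
\end{equation}
Put $f_1=\sigma_o(X)$ and $f_2=\sigma_o(Y)$, and let $s_1,s_2$ be as in Lemma~\ref{lem:form}.

\begin{lemma}
\label{lem:odd}
We have
\[
\bigl|Q(\sigma_o)-\eta\Lambda(f_1,f_2)\bigr|\le\frac{C\eta}{\sqrt d}\bigl(\|f_2-s_2\|_2+T^{-2}+o(1)\bigr).
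\]
\end{lemma}

\begin{proof}[Proof for $p=\infty$]
All coordinates of $\eta(\tilde h\pm\vartheta(g))$ are at most $0.3$ in absolute value, while $|r|$ and $\rho_b$ are distinct positive integers. So for $i\ne i'$
\[
\|X\mp Y\|=\begin{cases}|r|+\eta\sgn(r)\,\xi\bigl(\tilde h_i\mp\vartheta(g_i)\bigr),&|r|>\rho_b,\\[2pt] \rho_b+\eta\,\xi'\bigl(\vartheta(g_{i'})\mp\tilde h_{i'}\bigr),&|r|<\rho_b.\end{cases}
\]
Since $f_2$ is odd in $Y$, we may replace $\|X-Y\|$ in $Q(\sigma_o)$ by $\frac12(\|X-Y\|-\|X+Y\|)$. The event $i=i'$ has probability $1/d$, and so
\[
Q(\sigma_o)=-\eta\,\E\bigl[f_1f_2\,\beta(r,b)\,\xi\,\vartheta(g_i)\bigr]-\eta\,\E\bigl[f_1f_2\,\one\{|r|<\rho_b\}\,\xi'\,\tilde h_{i'}\bigr]+O(1/d).
\]
Repeat the proof of Lemma~\ref{lem:form}(i) with $g-\vartheta(g)$ in place of $g$, using~\eqref{eq:truncation}. This shows that the first term differs from $\eta\Lambda(f_1,f_2)$ by at most $C\eta T^{-2}/\sqrt d$.

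The second expectation equals $\E[f_2\,\xi'\,(y_b)_{i'}]$, where $y_b=\E[f_1\one\{|r|<\rho_b\}\tilde h\mid b]$. For every $y$ we have
\[
\E\langle y,\tilde h\rangle^2\le\E|M_ky|^2/d+|y|^2\le10|y|^2,
\]
and hence $|y_b|\le\sqrt{10}$. The sign $\xi'$ is independent of $(s_2,b,i')$, so $f_2$ may be replaced by $f_2-s_2$ in this expectation. Its absolute value is therefore at most $\sqrt{10/d}\,\|f_2-s_2\|_2$.
\end{proof}

\begin{proof}[Proof for $p<\infty$]
Put $D=h-\rho_bg$, $V=X-Y=r\xi e_i+\eta D$, and $w=\|V\|$. Given the discrete variables $(k,i,\xi,r,b)$, the vector $D$ is Gaussian with mean $\xi M_ke_i$, and its covariance lies between $I$ and $7I$. For $j\neq i$ the coordinate $D_j$ has mean $\pm1$ and variance $1+\rho_b^2$. We have
\[
w^p=|r\xi+\eta D_i|^p+\frac1d\sum_{j\ne i}|D_j|^p.
\]
The last term has conditional mean $(1-1/d)U_b$, and by the Poincar\'e inequality its conditional variance is $O(1/d)$. Since $|V_i|\le w$, it follows that, uniformly in the discrete variables,
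\begin{equation}
\label{eq:gradient}
\E\Bigl[\,\bigl|\rho_b(V_i/w)^{\langle p-1\rangle}-\xi\beta(r,b)\bigr|\ \Big|\ k,i,\xi,r,b\Bigr]=o(1).
\end{equation}
Also $w^2\ge\frac1d\sum_{j\ne i}D_j^2$. Given $g$ and the discrete variables, this sum is a noncentral $\chi^2$ variable with $d-1$ degrees of freedom, so it stochastically dominates the central one. Hence every fixed negative moment of $w$, conditional on the discrete variables, is uniformly bounded for large $d$.

Now put $Z=\langle u,g\rangle/\sqrt{\langle u,\Sigma_bu\rangle}$, and let $B=B_b$ be the vector from the proof of Lemma~\ref{lem:form}, so that $|B|^2\le3/2$. Given $b$, the variable $Z$ is standard Gaussian and independent of $g-ZB$, and $f_2$ is an odd function of $Z$. Thus
\begin{equation}
\label{eq:regression}
\E[f_2g\mid b]=m_bB,\qquad\text{where}\quad m_b=\E[f_2Z\mid b]\in[-1,1].
\end{equation}
Fix the red variables, $b$, and $g-ZB$. Then $w=\varphi(Z)$, where almost surely $\varphi$ is a convex Lipschitz $C^2$ function, with
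\[
\varphi'(Z)=-\eta\rho_b\sum_jB_j(V_j/w)^{\langle p-1\rangle},\qquad \varphi''(Z)\le(p-1)\eta^2\rho_b^2\,w^{1-p}\sum_j|V_j|^{p-2}B_j^2.
\]

Let $\E_Z$ denote averaging over $Z$ alone. By convexity,
\[
0\le\varphi(Z)-\varphi(0)-Z\varphi'(0)\le Z(\varphi'(Z)-\varphi'(0)),
\]
and integration by parts shows that the right-hand side has mean $\E_Z\varphi''(Z)$. Moreover,
\[
|\E_Z\varphi'(Z)-\varphi'(0)|\le\int\varphi''(z)\,\Pp(Z>|z|)\,dz\le2\,\E_Z\varphi''(Z).
\]
As $f_2$ is odd and $|f_2|\le1$, we get $|\E_Z[f_2w]-m_b\E_Z\varphi'(Z)|\le3\,\E_Z\varphi''(Z)$. Multiplying by $f_1$ and averaging over the remaining variables gives
\[
\bigl|Q(\sigma_o)-\E[f_1m_b\varphi'(Z)]\bigr|\le3\,\E\varphi''(Z)\le C\eta^2\bigl(\E B_i^2+\eta^{p-2}\,\E|B|^2\bigr)\le C/d.
\]
Here we used the Cauchy--Schwarz inequality with the moment bounds above, together with $\E B_i^2\le3/(2d)$ and $\eta^p=1/d$.

It remains to evaluate $\E[f_1m_b\varphi'(Z)]$. By~\eqref{eq:gradient} and~\eqref{eq:regression}, the summand $j=i$ in $\varphi'$ contributes
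\[
\eta\Lambda(f_1,f_2)+o(\eta)\,\E|B_i|=\eta\Lambda(f_1,f_2)+o(\eta/\sqrt d).
\]
The other summands contribute at most $2\eta^p\,\E[w^{1-p}|S|]$ in absolute value, where
\[
S=\sum_{j\ne i}B_jD_j^{\langle p-1\rangle}.
\]
Given the discrete variables, $S$ has variance at most $C|B|^2$ by the Poincar\'e inequality. Its conditional mean is $c_b\,\xi(M_kB)_i$, where $c_b=\E(1+\sqrt{1+\rho_b^2}\,Z)^{\langle p-1\rangle}$. The average of $(M_kB)_i^2$ over $i$ is at most $9|B|^2$. So $\E S^2\le C$, and these summands contribute $O(1/d)$. Finally, $1/d=o(\eta/\sqrt d)$ because $p>2$.
\end{proof}

Now we prove~\eqref{eq:goal}. Write
\[
\langle u,X\rangle=\eta\bigl(\langle u,h\rangle+\zeta_1\bigr),\qquad \langle u,Y\rangle=\eta\rho\bigl(\langle u,g\rangle+\zeta_2\bigr),
\]
where $\rho=\rho_b\in[1,2]$ if $p<\infty$, and $\rho=1$ if $p=\infty$. Since $\E u_i^2=1/d$ and $\eta\sqrt d\to\infty$, and by~\eqref{eq:truncation} when $p=\infty$, both $\|\zeta_1\|_2$ and $\|\zeta_2\|_2$ are at most $3T^{-2}+o(1)$.

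The variable $\langle u,g\rangle$ is a mixture of centered Gaussians with variances in $[1/2,3/2]$. The variable $\langle u,h\rangle$ is a standard Gaussian plus an independent variable with second moment at most $9$. So their densities are at most $1$ everywhere, and at least an absolute constant $c_0\in(0,1)$ on $[-1,1]$.

Let $\tau\in(0,1)$ be a small constant, chosen below. Take first $T$ (if $p=\infty$) and then $d$ so large that
\[
T^{-2}\le\tau,\qquad \Pp(|\zeta_j|>\tau/4)\le c_0\tau/4\quad(j=1,2).
\]

Suppose $t\le\tau\eta$. Then $f_1=s_1$ unless $|\langle u,h\rangle|\le2\tau$ or $|\zeta_1|>\tau/4$, and similarly for $f_2$. Hence $\Pp(f_j\ne s_j)\le5\tau$ and $\|f_j-s_j\|_2\le2\sqrt{5\tau}$. Lemmas~\ref{lem:form} and~\ref{lem:odd}, together with~\eqref{eq:split}, give
\[
Q(\sigma)\ge Q(\sigma_o)\ge\frac{\eta}{\sqrt d}\bigl(c-C\sqrt\tau-o(1)\bigr).
\]
The constants here do not depend on $\tau$ or $T$. So we may choose $\tau$ with $C\sqrt\tau\le c/2$, and~\eqref{eq:goal} follows.

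Suppose $t>\tau\eta$. Then $\sigma_e(X)=1$ whenever $|\langle u,h\rangle|\le\tau/4$ and $|\zeta_1|\le\tau/4$. This event has probability at least $c_0\tau/4$, and the same argument applies to $Y$. Looking at the $i$th coordinate, we see that $\|X-Y\|\ge1/2$ with probability $1-o(1)$. Therefore
\[
Q(\sigma_e)\ge(c_0\tau)^2/32-o(1).
\]
On the other hand, $|Q(\sigma_o)|\le C/\sqrt d$ by Lemmas~\ref{lem:form}(i) and~\ref{lem:odd}. So~\eqref{eq:goal} holds in this case as well, and Theorem~\ref{thm:lp} is proved.

\section{Discrete version}
\label{sec:discrete}

The problem in~\cite{correa-separating} is first posed for finite sets. For those our examples take the following form:

\begin{theorem}
\label{thm:discrete}
For every $2<p\le\infty$ there are $c_p,C_p>0$ with the following property. If $d$ is sufficiently large and $n\ge C_pd^{2+2/p}$, then there are $n$ red and $n$ blue points in general position in $\ell_p^d$ such that, for every hyperplane, the red--blue segments whose ends it strictly separates carry at most the fraction
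\[
\frac12-c_pd^{-1/2-1/p}
\]
of the total length of all red--blue segments.
\end{theorem}

We use a standard sampling estimate.

\begin{lemma}
\label{lem:sample}
Let $w\in L_2(\mu\times\nu)$, and let $x_1,\dots,x_n\sim\mu$ and $y_1,\dots,y_n\sim\nu$ be independent. With probability at least $1/2$, the sign function $\sigma$ of every halfspace satisfies
\[
\Bigl|\frac1{n^2}\sum_{j,l}w(x_j,y_l)\sigma(x_j)\sigma(y_l)-\E[w(X,Y)\sigma(X)\sigma(Y)]\Bigr|\le C\sqrt{d/n}\;\|w\|_2,
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Halfspaces have VC-dimension $d+1$. So by~\cite[Theorems~2.6.7 and~2.14.1]{vdv-wellner}, for every $F\in L_2(\mu)$,
\[
\E\sup_\sigma\Bigl|\frac1n\sum_jF(x_j)\sigma(x_j)-\int F\sigma\,d\mu\Bigr|\le C'\sqrt{d/n}\;\|F\|_2
\]
with an absolute constant $C'$. Apply this to $F=w(\cdot,y_l)$ and average over $l$ to replace the red sample by $\mu$. Then apply it to the blue sample with $F=w(x,\cdot)$ and integrate over $x$. The expected supremum of the total error is at most $2C'\sqrt{d/n}\,\|w\|_2$, and Markov's inequality finishes the proof.
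\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
Sample the points from the measures of Section~\ref{sec:proof}; they are almost surely in general position. Apply Lemma~\ref{lem:sample} to $w(x,y)=\|x-y\|$. For large $C_p$ the error is less than half of the right-hand side of~\eqref{eq:goal}. Taking a distant hyperplane shows that the mean red--blue distance of the sample is bounded by a constant. So~\eqref{eq:Q} gives the claim for hyperplanes that avoid the points. Any other hyperplane can be moved slightly off the points, and the pairs that it strictly separates stay separated.
\end{proof}

\section{Norms close to the Euclidean one}
\label{sec:euclid}

The spaces of Theorem~\ref{thm:lp} are far from Euclidean. One might suspect that this is the reason for their large deficit, which leads to the following question:

\begin{problem}
How large can the deficit be for a norm with $|z|\le\|z\|\le(1+\varepsilon)|z|$?
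\end{problem}

It turns out that the worst order $d^{-1/2}$ is attained for every fixed $\varepsilon>0$. More precisely:

\begin{theorem}
There are absolute constants $c,C>0$ such that for $C/\sqrt d\le\varepsilon\le1/2$ the supremum of the deficits of these norms lies between $c\varepsilon/\sqrt d$ and $C\varepsilon/\sqrt d$.
\end{theorem}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:upper}. For the lower bound we may assume that $d$ is large. Let $X$ and $Y$ be independent and uniform on the unit sphere, put $S=\langle X,Y\rangle$, and consider the kernel
\[
w(x,y)=|x-y|\bigl(1+\varepsilon\one\{\langle x,y\rangle>0\}\bigr).
\]
It is rotation invariant, so it acts on the spherical harmonics of degree $j$ as a scalar $\omega_j$. We have $\omega_0=\E w\ge1$. Since $|X-Y|=\sqrt2+O(|S|)$ and $\E S^2=1/d$,
\[
\omega_1=\E[wS]=\sqrt2\,\varepsilon\,\E\max(S,0)+O(1/d)\ge c_1\varepsilon/\sqrt d-O(1/d)
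\]
with an absolute constant $c_1>0$. For $j\ge2$ the space of harmonics has dimension at least $d^2/2$, while $\E w^2\le9$. So $|\omega_j|\le5/d$.

Let $\sigma=\sgn\ell$ for an affine function $\ell$. Then $\E\ell^4\le3(\E\ell^2)^2$. By H\"older's inequality, the projection of $\sigma$ to the harmonics of degree at most $1$ has squared norm at least $(\E|\ell|)^2/\E\ell^2\ge1/3$. For $C$ large enough it follows that
\begin{equation}
\label{eq:sphere}
\E[w(X,Y)\sigma(X)\sigma(Y)]\ge\tfrac13\min(\omega_0,\omega_1)-5/d\ge c_2\varepsilon/\sqrt d
\end{equation}
with an absolute constant $c_2>0$.

The kernel $w$ does not come from a norm, but its restriction to a random finite set does. (Compare with the realizations of finite metrics in normed spaces in~\cite{matousek-distortion}.) Take $n=d^3$ random red points $x_j$ and $n$ random blue points $y_l$ on the sphere. With positive probability, they are in general position, all inner products of distinct points are at most $1/100$ in absolute value, and the conclusion of Lemma~\ref{lem:sample} holds. In particular, \eqref{eq:sphere} holds for the sample up to an error $O(1/d)$. Put $z_{jl}=(x_j-y_l)/|x_j-y_l|$ and define
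\[
\|z\|=\max\Bigl\{|z|,\ (1+\varepsilon)\max_{\langle x_j,y_l\rangle>0}|\langle z,z_{jl}\rangle|\Bigr\}.
\]
This norm lies between $|z|$ and $(1+\varepsilon)|z|$. For distinct pairs of indices we have $|\langle z_{jl},z_{j'l'}\rangle|\le1.03/1.98<2/3$. Hence $\|x_j-y_l\|=w(x_j,y_l)$ for all $j$ and $l$.

Finally, spread every point uniformly over a ball centered at it. Take the radius to be less than $1/d$, and so small that no hyperplane meets more than $d$ of the balls. This changes $Q(\sigma)$ by $O(1/d+d/n)=O(1/d)$. For the resulting measures $L\le4$, and for large $C$ every hyperplane satisfies $Q(\sigma)\ge c_2\varepsilon/(2\sqrt d)$. The claim follows from~\eqref{eq:Q}.
\end{proof}

\begin{remark}
For $2<p<\infty$ we have only shown that the order of $\Delta(\ell_p^d)$ lies between $d^{-1/2-1/p}$ and $d^{-1/2}$. We do not know the exact exponent in this range.
\end{remark}

\begin{thebibliography}{99}

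\bibitem{akopyan-karasev}
A.~Akopyan and R.~Karasev.
\newblock Cutting the same fraction of several measures.
\newblock {\em Discrete \& Computational Geometry}, 49(2):402--410, 2013.

\bibitem{correa-trading}
J.~Correa, A.~Cristi, P.~D\"utting, M.~Hajiaghayi, J.~Olkowski, and K.~Schewior.
\newblock Trading prophets.
\newblock In {\em Proceedings of the 24th ACM Conference on Economics and Computation}, 2023.

\bibitem{correa-separating}
J.~Correa, S.~M. Griesbach, E.~Harb, F.~Hommelsheim, R.~Jlibene, V.~Livanos, and E.~Solan.
\newblock Separating measures by hyperplanes.
\newblock {\em Arxiv preprint arXiv:2611.09166}, 2026.

\bibitem{furedi-komlos}
Z.~F\"uredi and J.~Koml\'os.
\newblock The eigenvalues of random symmetric matrices.
\newblock {\em Combinatorica}, 1(3):233--241, 1981.

\bibitem{kashin}
B.~S. Kashin.
\newblock Diameters of some finite-dimensional sets and classes of smooth functions.
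\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 41(2):334--351, 1977.

\bibitem{koldobsky}
A.~Koldobsky.
\newblock {\em Fourier Analysis in Convex Geometry}.
\newblock American Mathematical Society, 2005.

\bibitem{ledoux}
M.~Ledoux.
\newblock {\em The Concentration of Measure Phenomenon}.
\newblock American Mathematical Society, 2001.

\bibitem{matousek-distortion}
J.~Matou\v{s}ek.
\newblock On the distortion required for embedding finite metric spaces into normed spaces.
\newblock {\em Israel Journal of Mathematics}, 93:333--344, 1996.

\bibitem{matousek-bu}
J.~Matou\v{s}ek.
\newblock {\em Using the Borsuk--Ulam Theorem}.
\newblock Springer, 2003.

\bibitem{stone-tukey}
A.~H. Stone and J.~W. Tukey.
\newblock Generalized ``sandwich'' theorems.
\newblock {\em Duke Mathematical Journal}, 9(2):356--359, 1942.

\bibitem{szarek}
S.~J. Szarek.
\newblock On the best constants in the Khinchin inequality.
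\newblock {\em Studia Mathematica}, 58(2):197--208, 1976.

\bibitem{vdv-wellner}
A.~W. van~der Vaart and J.~A. Wellner.
\newblock {\em Weak Convergence and Empirical Processes}.
\newblock Springer, 1996.

\end{thebibliography}

\end{document}
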